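\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{The exact semicycle threshold for second-order\\ delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the equation $x''(t)+p(t)x(t-\tau(t))=0$ with measurable $|p|\le1$ and $0\le\tau\le\Delta$, we find, for every $\Delta>0$, the largest number $\Lambda(\Delta)$ such that oscillatory solutions with semicycles of length at most $L<\Lambda(\Delta)$ tend to zero. It strictly exceeds the bound of Braverman, Domoshnitsky and Stavroulakis for all $\Delta\in(0,2\sqrt2)$. There is a critical delay $\Delta_*$: solutions with semicycles of length at most $\Lambda(\Delta)$ are bounded if $\Delta\ge\Delta_*$, and may grow exponentially if $\Delta<\Delta_*$. For $p\le0$ we show that all oscillatory solutions tend to zero when $\Delta<2\sqrt2$.
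\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{eq}
x''(t)+p(t)x(t-\tau(t))=0,\qquad t\ge s,
\end{equation}
where $p$ and $\tau$ are Lebesgue measurable and, for a fixed $\Delta>0$,
\begin{equation}\label{hyp}
|p(t)|\le1,\qquad 0\le\tau(t)\le\Delta .
\end{equation}
Any bounded coefficient can be normalized in this way by rescaling time. A solution is a continuous function on $[s-\Delta,\infty)$ which has a locally absolutely continuous derivative on $[s,\infty)$ and satisfies \eqref{eq} almost everywhere. It is \emph{oscillatory} if its zeros are unbounded above. A \emph{semicycle} is an interval $(a,b)$ with $x(a)=x(b)=0$ and no zero inside, and its \emph{amplitude} is $\max_{[a,b]}|x|$. For $L>0$ we call an oscillatory solution \emph{$L$-oscillatory} if, from some time on, all its semicycles have length at most $L$. Zeros may be multiple and may accumulate.

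The principle that fast oscillation forces decay goes back to Myshkis \cite{M}. He proved that for $p\ge0$ and $\Delta<2\sqrt2$, solutions whose semicycles are small relative to the delay tend to zero. Distances between zeros and extrema were studied further by Eliason \cite{E} and by Du and Kwong \cite{DK}. For first-order equations the theory is sharp. Following Myshkis and Lillo \cite{L}, Stavroulakis and Braverman \cite{SB} found the exact relation between the delay and the speed of oscillation that guarantees decay, and the limiting cases there are periodic solutions.

For \eqref{eq}--\eqref{hyp}, the best bound we know of is due to Braverman, Domoshnitsky and Stavroulakis \cite[Theorem 14]{BDS}. They computed the least time $\vartheta_\Delta$ needed to descend from a dominant extremum to a zero, and the least time $\Psi(1,\Delta)$ needed to ascend from a zero to such an extremum. They deduced that $L$-oscillatory solutions are bounded if
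\begin{equation}\label{old}
L\le\Psi(1,\Delta)+\vartheta_\Delta ,
\end{equation}
and tend to zero if the inequality is strict. This is sharp for $\Delta\ge2\sqrt2$ and for equations without delay. For $0<\Delta<2\sqrt2$ the two extremal arcs meet the axis with different slopes, so they do not join into a solution. It was left open in \cite[Section 6]{BDS} how to use the derivative at the zeros without assuming some regularity of the oscillation. The optimal bound was expected to come from periodic solutions.

We keep from \cite{BDS} the division of a semicycle into an ascent and a descent, but we prescribe the slope at the zero. This leads to a one-parameter family of comparison functions, whose acceleration is as large as \eqref{hyp} allows and changes sign once. The main observation is that, for a rapidly oscillating solution, a crossing of the axis that is too steep forces the next crossing to be steeper still. Our results are the following.

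\begin{enumerate}
\item We determine the exact threshold $\Lambda(\Delta)$ for every $\Delta>0$, with no further hypothesis on the equation or the solution (Theorem \ref{main}). It is strictly larger than the bound \eqref{old} for all $\Delta\in(0,2\sqrt2)$.
\item We decide what happens at $L=\Lambda(\Delta)$ (Theorem \ref{crit}). Below a critical delay $\Delta_*$ the extremal solution grows exponentially, and no periodic solution attains the threshold. For $\Delta\ge\Delta_*$ it is periodic, and all $\Lambda(\Delta)$-oscillatory solutions are bounded.
\item For $p\le0$, we prove that all oscillatory solutions tend to zero if $\Delta<2\sqrt2$ (Theorem \ref{neg}). The corresponding constant in \cite[Theorem 21]{BDS} is at most $\pi/2$. We do not find the optimal constant here, but we show that it is less than $3.057$.
\end{enumerate}

Sections 2 and 3 contain the comparison results, and Section 4 the threshold theorem. Section 5 treats the critical length and Section 6 coefficients of one sign. Examples and open questions are in Section 7.

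\section{Descent to a zero with a given slope}

Put $\|x_t\|=\max_{[t-\Delta,t]}|x|$. We call $x$ \emph{admissible} on an interval if $x'$ is locally absolutely continuous there, $x$ is continuous on this interval extended by $\Delta$ to the left, and
\begin{equation}\label{adm}
|x''(t)|\le\|x_t\|\quad\text{a.e.}
\end{equation}
Solutions of \eqref{eq}--\eqref{hyp} are admissible. The estimates in Sections 2--5 use no other property of solutions.

Let $r$ be the $C^1$ function with $r=1$ on $(-\infty,0]$ and $r''(t)=-r(t-\Delta)$ for $t>0$:
\begin{equation}\label{series}
r(t)=1+\sum_{k\ge1}\frac{(-1)^k}{(2k)!}\bigl(t-(k-1)\Delta\bigr)_+^{2k}.
\end{equation}
It decreases strictly from $t=0$ to its first zero $\vartheta=\vartheta_\Delta\in[\sqrt2,\pi/2]$; see \cite{M} or \cite[Lemma 3]{BDS}. Multiplying $r\le-r''\le1$ by $-r'$ and integrating gives
\begin{equation}\label{rbounds}
1-r^2\le (r')^2\le2(1-r)\quad\text{on }[0,\vartheta].
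\end{equation}
In particular $(\arccos r)'\ge1$ on $(0,\vartheta)$.

For $\sigma\in(0,\vartheta]$ define $u=u_\sigma\in C^1(\mathbb R)$ by
\begin{equation}\label{defu}
u=r\ \text{ on }(-\infty,\sigma],\qquad u''(t)=\|u_t\|\ \text{ for }t>\sigma .
\end{equation}
The right-hand side is globally Lipschitz. Hence $u$ exists, is unique, and depends continuously on $(\sigma,\Delta)$, together with $u'$, on compact intervals. It is admissible on $\mathbb R$, concave to the left of $\sigma$ and convex to the right.

Let $\Sigma$ be the set of $\sigma$ for which $u_\sigma$ takes negative values. It is open in $(0,\vartheta]$ and contains $\vartheta$. For $\sigma\in\Sigma$ the first zero $D\ge\sigma$ of $u$ is simple, by convexity. Since $u''\ge-u$ after $D$, Sturm's comparison gives a first $T\in(D,D+\pi/2]$ with $u'(T)=0$. Set
\[
v=-u'(D),\qquad A=T-D,\qquad \lambda=-u(T)=-\min u .
\]
Thus $u$ descends from $1$ to $0$ in time $D$, crosses the axis with speed $v$, and reaches $-\lambda$ after a further time $A$. These quantities are continuous in $(\sigma,\Delta)$, because $u'(D)<0<u''(T)$. On $(0,T)$ we have $-\sqrt2\le r'(\sigma)\le u'<0$, so
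\begin{equation}\label{norm}
\|u_t\|=\max\{u(t-\Delta),-u(t)\},\qquad t\le T .
\end{equation}
The energy $E=u^2+(u')^2$ satisfies $E'=2u'(u+u'')$. It is therefore nondecreasing on $[0,\sigma]$ and nonincreasing on $[\sigma,T]$, with $E(0)=1$ and $E(T)=\lambda^2$.

We also use the $C^1$ function $U_\sigma$ which equals $r$ up to $\sigma$ and satisfies $U_\sigma''(t)=U_\sigma(t-\Delta)$ afterwards. It coincides with $u_\sigma$ as long as it is nonincreasing and $U_\sigma(t)+U_\sigma(t-\Delta)\ge0$. Let $S$ vanish on $(-\infty,0]$ and satisfy $S'(0+)=1$ and $S''(t)=S(t-\Delta)$ for $t>0$. Then $S,S'>0$ on $(0,\infty)$, and $S(t)=t$ on $[0,\Delta]$. Variation of constants gives
\begin{equation}\label{voc}
U_{\tilde\sigma}(t)-U_\sigma(t)=-2\int_\sigma^{\tilde\sigma}S(t-\xi)\,r(\xi-\Delta)\,d\xi,\qquad \sigma<\tilde\sigma\le\vartheta .
\end{equation}

\begin{lemma}\label{mono}
If $\sigma\in\Sigma$ and $\sigma<\tilde\sigma\le\vartheta$, then $\tilde\sigma\in\Sigma$, $D(\tilde\sigma)<D(\sigma)$ and $v(\tilde\sigma)>v(\sigma)$.
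\end{lemma}

\begin{proof}
By \eqref{voc}, $U_{\tilde\sigma}<u_\sigma$ and $U'_{\tilde\sigma}<u'_\sigma<0$ on $(\sigma,D(\sigma)]$. So $U_{\tilde\sigma}$ has a first zero $\tilde D\in(\sigma,D(\sigma))$, which is simple, and it equals $u_{\tilde\sigma}$ up to $\tilde D$. By convexity, $v(\tilde\sigma)>-u_\sigma'(\tilde D)\ge v(\sigma)$.
\end{proof}

The case $\sigma=\vartheta$ of the next lemma is \cite[Corollary 7]{BDS}. Our proof uses the familiar device of taking the least multiple of a comparison function that dominates $|x|$.

\begin{lemma}\label{descent}
Let $\sigma\in\Sigma$ and $H\ge0$. Let $x$ be admissible on $[b-D,b]$, with $x(b)=0$ and $|x|\le H$ on $[b-D-\Delta,b-D]$. If $\sigma<\vartheta$, assume also that $|x'(b)|\le Hv$. Then
\[
|x(b-\xi)|\le Hu(D-\xi),\qquad 0\le\xi\le D+\Delta .
\]
In particular, the case $\sigma=\vartheta$ yields $|x'(b)|\le Hv(\vartheta)$.
\end{lemma}

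\begin{proof}
Translate so that $b=D$. Let $k$ be the least constant with $|x|\le ku$ on $[-\Delta,D]$; it is finite because $u'(D)\ne0$. Suppose that $k>H$. On $(0,D)$ we have $|x''|\le ku(t-\Delta)=k|u''|$. Hence both functions $f=ku\pm x$ are concave on $[0,\sigma]$ and convex on $[\sigma,D]$. Moreover, $f\ge k-H$ on $[-\Delta,0]$ and $f(D)=0$.

If $\sigma<\vartheta$, then $f'(D)\le-(k-H)v$, so $f(t)\ge(k-H)v(D-t)$ on $[\sigma,D]$. If $\sigma=\vartheta$, then $\sigma=D$. In both cases, concavity on $[0,\sigma]$ shows that $f(t)\ge\varepsilon(D-t)$ on $[-\Delta,D]$ for some $\varepsilon>0$. Since $u(t)\le\sqrt2(D-t)$, this contradicts the minimality of $k$.
\end{proof}

\section{Ascent from a zero with a given slope}

For $\sigma\in\Sigma$ put $y(t)=-u(D+t)$. Let $g(t)=u(D+t-\Delta)$ for $0\le t\le\Delta$, and $g(t)=0$ for $t\ge\Delta$. The function $g$ is continuous and nonincreasing, with $g(0)>0$. By \eqref{norm},
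\[
y''=-\max\{y,g\}\ \text{ on }(0,A),\qquad y(0)=0,\quad y'(0)=v,\quad y(A)=\lambda,\quad y'(A)=0 .
\]

\begin{lemma}\label{ascent}
Let $\sigma\in\Sigma$ and $H\ge0$. Let $x$ be admissible on $[a,w]$, where $a<w$, with $x'(w)=0$ and $|x(a-\xi)|\le Hu(D-\xi)$ for $0\le\xi\le\Delta$.
\begin{enumerate}
\item[(i)] If $w-a\le A$, then $|x(w)|\le Hy(w-a)$ and $|x'(a)|\le H\bigl(v-y'(w-a)\bigr)$.
\item[(ii)] If $H>0$ and $|x'(a)|\ge Hv$, then $w-a\ge A$ and $\max_{[a,w]}|x|\ge H\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $a=0$, and note that $x(0)=0$.

(i) Let $k$ be the least constant with $|x|\le ky$ on $[0,w]$. Then $|x''|\le\max\{ky,Hg\}$. Suppose that $k>H$. Then $|x''|\le-ky''$, with strict inequality near $0$ because $g(0)>y(0)$. Both functions $f=ky\pm x$ are thus concave, with $f(0)=0$ and $f'(0)>f'(w)\ge0$. It follows that $f(t)\ge\varepsilon t$ on $[0,w]$ for some $\varepsilon>0$. As $y(t)\le vt$, this contradicts the minimality of $k$. Hence $k\le H$ and $|x''|\le-Hy''$. Integration over $[0,w]$ gives the bound on $x'(0)$.

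(ii) We may assume that $H=1$ and, replacing $w$ by the first critical point, that $x'>0$ on $[0,w)$. By (i), $w\ge A$. Also $x''\ge-\max\{x,g\}$ on $[0,w]$. Let $t_1$ be the largest $t\in[0,A]$ with $x(t)\le g(t)$. On $[0,t_1]$ we have $x''\ge-g\ge y''$, and so $x'\ge y'\ge0$ and $x\ge y$. If $t_1=A$, then $x(w)\ge x(A)\ge\lambda$. Otherwise $x\ge g$ on $[t_1,w]$. There $x''\ge-x$, so $x^2+(x')^2$ is nondecreasing, and
\[
x(w)^2\ge x(t_1)^2+x'(t_1)^2\ge E(D+t_1)\ge\lambda^2. \qedhere
\]
\end{proof}

The members of the family that matter are those which do not lose amplitude. Let
\[
J=\{\sigma\in\Sigma:\ \lambda(\sigma)\ge1\}.
\]

\begin{lemma}\label{family}
On $\Sigma$, the function $A$ is nondecreasing and $\lambda$ is strictly increasing. The set $J$ is an interval $[\sigma_1,\vartheta]$ with $\lambda(\sigma_1)=1$. For $\sigma\in J$ we have $E\ge1$ on $[0,T]$, $\sigma\ge-r'(\sigma)\ge1$, and $A,D\in[\sqrt2,\pi/2]$. If $\Delta<2\sqrt2$, then $\sigma_1<\vartheta$. If $\Delta\ge2\sqrt2$, then $\sigma_1=\vartheta$ and $T(\vartheta)=2\sqrt2$.
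\end{lemma}

\begin{proof}
Let $\sigma<\tilde\sigma$ be points of $\Sigma$, and mark the quantities belonging to $\tilde\sigma$ with a tilde. Apply Lemmas \ref{descent} and \ref{ascent}(ii), with parameter $\sigma$ and $H=1$, to $(v/\tilde v)u_{\tilde\sigma}$ at its zero $\tilde D$. This gives $\tilde A\ge A$ and $\tilde\lambda\ge\lambda\tilde v/v>\lambda$.

If $\Delta\ge2\sqrt2$, then $\vartheta=\sqrt2$ and $u_\vartheta(t)=-1+(t-2\sqrt2)^2/2$ on $[\sqrt2,2\sqrt2]$. Hence $\lambda(\vartheta)=1$ and $J=\{\vartheta\}$.

Now let $\Delta<2\sqrt2$ and $\sigma=\vartheta$. We show that $\lambda>1$. The function $R(t)=r(\vartheta-t)$ has the same value and slope as $y$ at $0$. On $(0,\vartheta)$ it satisfies
\[
-R''(t)=R(\Delta+t)\ge R\bigl((\Delta-t)_+\bigr)=g(t),
\]
with strict inequality where $g(t)<1$. Let $t_1>0$ be the largest $t\le\min\{A,\vartheta\}$ with $y(t)\le g(t)$. On $(0,t_1)$ we have $y''=-g\ge R''$. If $g(t_1)=1$, then $y=R$ on $[0,t_1]$ and $t_1\le\Delta-\vartheta<\vartheta$. This gives $y(t_1)<g(t_1)$ and $y'(t_1)>0$, contrary to the choice of $t_1$. Therefore $g(t_1)<1$, and consequently
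\[
R(t_1)<y(t_1)<1,\qquad 0\le R'(t_1)<y'(t_1).
\]
Thus $t_1<\min\{A,\vartheta\}$, and $y''=-y$ on $[t_1,A]$. By \eqref{rbounds}, $\lambda^2=y(t_1)^2+y'(t_1)^2>1$.

For $\sigma\in J$, the monotonicity properties of $E$ give $E\ge1$ on $[0,T]$. Hence $\sigma\ge-r'(\sigma)\ge v\ge1$. Also $-u'\ge\sqrt{1-u^2}$ on $[0,D]$, so $D\le\pi/2$. Lemma \ref{mono} gives $D\ge\vartheta\ge\sqrt2$, and $|y''|\le\lambda$ gives $A\ge\sqrt2$. Finally, $J=\{\sigma\in[1,\vartheta]:\min_{[0,\pi]}u_\sigma\le-1\}$ is compact. Its least element $\sigma_1$ has $\lambda(\sigma_1)=1$, because $\Sigma$ is open and $\lambda$ is continuous. Monotonicity gives $J=[\sigma_1,\vartheta]$.
\end{proof}

\section{The threshold for the semicycle length}

Define
\begin{equation}\label{defL}
\boxed{\ \Lambda(\Delta)=\min_{\sigma_1\le\sigma\le\vartheta}T(\sigma)\ }
\qquad\text{and}\qquad \Pi(\Delta)=T(\sigma_1).
\end{equation}
Then $2\sqrt2\le\Lambda\le\Pi\le\pi$. We first check that each $T(\sigma)$, $\sigma\in J$, is the semicycle length of a solution.

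For $\sigma\in J$, the function $u(t)+u(t-\Delta)$ is strictly decreasing on $[0,T]$, positive at $D$ and nonpositive at $T$. Let $c\in(D,T]$ be its zero. By \eqref{norm}, $u''(t)=u(t-\Delta)$ on $(\sigma,c)$ and $u''=-u$ on $(c,T)$. Put
\begin{equation}\label{ext}
x_\sigma(t)=(-\lambda)^n\,u(t-nT),\qquad nT\le t\le(n+1)T,\quad n\in\mathbb Z .
\end{equation}
This is a $C^1$ function with zeros exactly at $D+nT$. It solves \eqref{eq} with the $T$-periodic parameters
\[
(p(t),\tau(t))=
\begin{cases}
(1,\min\{t,\Delta\}),&0\le t<\sigma,\\
(-1,\min\{t,\Delta\}),&\sigma\le t<c,\\
(1,0),&c\le t<T.
\end{cases}
\]
It is periodic for $\sigma=\sigma_1$ and grows exponentially for $\sigma>\sigma_1$.

If $c\le\Delta$, then $u(c)=-1$, $\sigma\le\sqrt2$, and $u(t)=1-\sigma^2+(t-2\sigma)^2/2$ on $[\sigma,c]$. This forces $c=2\sqrt2$. Therefore
\begin{equation}\label{cbig}
c>\Delta\quad\text{whenever }\Delta<2\sqrt2,
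\end{equation}
and in that range the maximal delay of the above equation is exactly $\Delta$.

\begin{theorem}\label{main}
Let $\Delta>0$, and let $x$ be an $L$-oscillatory solution of \eqref{eq}--\eqref{hyp}.
\begin{enumerate}
\item[(i)] If $L<\Lambda$, then $x$ tends to zero exponentially.
\item[(ii)] If $L<\Pi$, then either $x$ tends to zero exponentially, or its successive amplitudes eventually grow at least geometrically.
\item[(iii)] If $L=\Lambda$ and $T(\sigma)>\Lambda$ for all $\sigma\in(\sigma_1,\vartheta]$, then $x$ is bounded.
\end{enumerate}
The constants are best possible. There are equations \eqref{eq}--\eqref{hyp} with a solution that does not tend to zero and has all semicycles of length $\Lambda$, and equations with a nonzero periodic solution that has all semicycles of length $\Pi$.
\end{theorem}

\begin{proof}
The last assertion follows from \eqref{ext}. In the rest of the proof $L\le\Pi$. Choose $t_0\ge s+\pi/2$ so that all semicycles in $[t_0,\infty)$ have length at most $L$. For a zero $a\ge t_0$ put
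\[
H(a)=\max\{|x(t)|:\ a-\Delta-\pi/2\le t\le a\}.
\]
Since $D\le\pi/2$ on $J$, the history condition of Lemma \ref{descent} holds at $a$ for all $\sigma\in J$ and $H\ge H(a)$. In particular $|x'(a)|\le v(\vartheta)H(a)$. Call the zero $a$ \emph{steep} if $|x'(a)|>v(\sigma_1)H(a)$. In that case $H(a)>0$, and there is a unique $\sigma(a)\in(\sigma_1,\vartheta]$ with
\[
|x'(a)|=v(\sigma(a))H(a).
\]

\emph{Step 1: steepness propagates.} Assume that $L\le\Lambda$ or $L<\Pi$, and let $a$ be steep. Being a simple zero, $a$ begins a semicycle $(a,b)$. Let its amplitude be $m=|x(w)|$, where $w\in(a,b)$. Lemmas \ref{descent} and \ref{ascent}(ii) give
\[
w-a\ge A(\sigma(a)),\qquad m\ge\lambda(\sigma(a))H(a)>H(a).
\]
We claim that $L-A(\sigma(a))<D(\sigma_1)$. If $L\le\Lambda$, the left side is at most $D(\sigma(a))<D(\sigma_1)$. If $L<\Pi$, it is at most $L-A(\sigma_1)<D(\sigma_1)$. Hence $b-w<D(\sigma_1)\le\pi/2$, and so $H(b)=m$.

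Suppose that $|x'(b)|\le v(\sigma)m$ for some $\sigma\in J$. Then Lemma \ref{descent} gives $b-w\ge D(\sigma)$, because $u_\sigma<1$ on $(0,D(\sigma)]$. This is impossible for $\sigma=\sigma_1$. So $b$ is steep, and we may take $\sigma=\sigma(b)$. By induction, the consecutive zeros $a=a_0<a_1<\cdots$ are all steep, and
\begin{equation}\label{step}
A(\sigma(a_n))+D(\sigma(a_{n+1}))\le a_{n+1}-a_n\le L,\qquad H(a_{n+1})\ge\lambda(\sigma(a_n))H(a_n).
\end{equation}

\emph{Step 2: consequences of a steep zero.} If $L\le\Lambda$, then \eqref{step} and \eqref{defL} give
\[
D(\sigma(a_{n+1}))\le D(\sigma(a_n))-(\Lambda-L).
\]
For $L<\Lambda$ this cannot hold for all $n$. For $L=\Lambda$ it shows that $\sigma(a_n)$ is nondecreasing. Its limit $\sigma>\sigma_1$ then satisfies $T(\sigma)\le\Lambda$ by \eqref{step}. Thus there are no steep zeros in cases (i) and (iii).

If $L<\Pi$ and a steep zero exists, then $D(\sigma(a_{n+1}))\le D(\sigma_1)-(\Pi-L)$ for all $n$. So $\sigma(a_n)$ stays away from $\sigma_1$, and \eqref{step} gives the second alternative in (ii).

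\emph{Step 3: no steep zeros.} It remains to show that, without steep zeros, $x$ is bounded if $L=\Pi$ and decays exponentially if $L<\Pi$. Let $u,y,A,D$ belong to $\sigma_1$, and put
\[
\theta=L/\Pi,\qquad q=\max\{y(\theta A),\,u((1-\theta)D)\}.
\]
Then $0<q\le1$, and $q<1$ if $L<\Pi$. We claim that the amplitude $m=|x(w)|$ of any semicycle $(a,b)$ with $a\ge t_0$ satisfies
\begin{equation}\label{contr}
m\le qH(a).
\end{equation}
If $w-a\le\theta A$, this follows from Lemmas \ref{descent} and \ref{ascent}(i). Otherwise $b-w<\theta D$. Lemma \ref{descent} at $b$, with $H=\max\{H(a),m\}\ge H(b)$, then gives $m<qH$. Hence $H=H(a)$, and \eqref{contr} follows.

Let $a'<a''$ be zeros in $[t_0,\infty)$, and suppose that $m=\max_{[a',a'']}|x|>qH(a')$. The first point where this maximum is attained lies in a semicycle $(a,b)$ with $\max_{[a',a]}|x|<m$. Then $qH(a)<m$, contradicting \eqref{contr}. Therefore $|x|\le qH(a')$ on $[a',\infty)$, and $x$ is bounded. Every late closed interval of length $L$ contains a zero, so this bound gains a factor $q$ in each period of length $\Delta+\pi/2+L$.
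\end{proof}

\section{Solutions with semicycles of the critical length}

We now locate the minimum in \eqref{defL}. Until Theorem \ref{crit}, let $0<\Delta<2\sqrt2$ and $\sigma\in J$. Write $U=U_\sigma$, which equals $u$ up to $c$, and set
\[
\ell=c-\sigma,\quad h=-u(c)=u(c-\Delta),\quad \nu=-u'(c),\quad \omega=-u'(c-\Delta),\quad V=-r'(\sigma),\quad \rho=r(\sigma-\Delta).
\]
By \eqref{cbig}, $0<h<1$, and hence $c<T$. Since $u''=-u$ on $(c,T)$,
\begin{equation}\label{Tform}
\lambda^2=h^2+\nu^2,\qquad T=c+\arctan(\nu/h).
\end{equation}
By \eqref{voc}, $\partial_\sigma U(t)=-2\rho S(t-\sigma)$. The point $c$ is a simple zero of $U(t)+U(t-\Delta)$, so it is a $C^1$ function of $\sigma$. The $t$-derivative of $t+\arctan(U'/U)$ is $U(U+U'')/(U^2+(U')^2)$, which vanishes at $c$. Consequently
\begin{equation}\label{Tprime}
\frac{dT}{d\sigma}=\frac{2\rho}{\lambda^2}\,F,\qquad F:=hS'(\ell)-\nu S(\ell).
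\end{equation}
If $\ell<\Delta$, we have explicit formulas:
\begin{gather}
U(t)=2r(\sigma)+2r'(\sigma)(t-\sigma)-r(t),\qquad \sigma\le t\le\sigma+\Delta,\label{Uexp}\\
F=h-\ell\nu=\int_\sigma^c(t-\sigma)r(t-\Delta)\,dt-r(\sigma),\qquad V=\nu+\int_\sigma^c r(t-\Delta)\,dt.\label{Fexp}
\end{gather}
In these integrals $h\le r(t-\Delta)\le\rho\le1$.

\begin{lemma}\label{unimodal}
If $F\ge0$, then $\ell<\Delta$. The function $T$ has exactly one minimum point $\sigma_*$ in $J$, and $\sigma_*<\vartheta$. If $F(\sigma_1)\ge0$, then $\sigma_*=\sigma_1$. Otherwise $\sigma_*$ is the only zero of $F$ in $J$.
\end{lemma}

\begin{proof}
Suppose that $\ell\ge\Delta$. From $V\ge1$ and \eqref{rbounds} we get $h\le r(\sigma)\le1/2$, so $\nu\ge\sqrt3/2$. Also $2h=u(c-\Delta)-u(c)\le\sqrt2\Delta$. Hence $h/\nu<\min\{1,\Delta\}$. On the other hand, $\phi=S/S'$ satisfies $\phi(\Delta)=\Delta$ and $\phi'\ge1-\phi^2$. So $\phi(\ell)\ge\min\{1,\Delta\}$, and $F<0$.

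Next let $F=0$, so that $\ell<\Delta$ and $h=\ell\nu$. We have $dc/d\sigma=-2\rho\ell/(\nu+\omega)$. Differentiating $F=-U(c)+(c-\sigma)U'(c)$ gives
\[
\frac{dF}{d\sigma}=\nu+\ell h\frac{dc}{d\sigma}=\nu\Bigl(1-\frac{2\rho\ell^3}{\nu+\omega}\Bigr).
\]
By \eqref{Tform} and \eqref{Fexp},
\[
\nu\ge(1+\ell^2)^{-1/2},\qquad V\ge\nu(1+\ell^2),\qquad r(\sigma)\ge\nu\ell^3/2 .
\]
The inequality $V^2+2r(\sigma)\le2$ now yields $\ell^2+\ell^3(1+\ell^2)^{-1/2}\le1$. Hence $\ell<0.8$ and $\nu>0.78$. Moreover, $h\le V\ell/(1+\ell^2)\le1/\sqrt2$, and so $\omega\ge\sqrt{1-h^2}>0.7$. Thus $2\rho\ell^3<1.03<\nu+\omega$, and $dF/d\sigma>0$ at every zero of $F$.

Finally, for $\sigma=\vartheta$ we have $c-\Delta<D=\sigma$ and $r(\sigma)=0$, so $F>0$ by \eqref{Fexp}. The assertions follow from \eqref{Tprime}.
\end{proof}

Put $\Phi(\Delta)=F(\sigma_1)$. Since $\lambda$ is jointly continuous and strictly increasing in $\sigma$, and $\sigma_1<\vartheta$, the point $\sigma_1$ depends continuously on $\Delta$. So do $c$ and $\Phi$. In the next two lemmas $\sigma=\sigma_1$, so that $h^2+\nu^2=1$.

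\begin{lemma}\label{small}
If $\Phi(\Delta)\ge0$, then $0.39<\ell<\Delta$. If $2.8\le\Delta<2\sqrt2$, then $\Phi(\Delta)>0$.
\end{lemma}

\begin{proof}
Let $\Phi\ge0$. Then $\ell<\Delta$, and $r(\sigma)\le\ell^2/2$ by \eqref{Fexp}. Suppose that $\ell\le0.39$. We compare the energy gained on $[0,\sigma]$ with the energy lost on $[\sigma,c]$. These are equal, since $E(0)=E(c)=1$.

On $[\sigma,c]$ we have $|u'|\le V$ and $0\le u(t)+u(t-\Delta)\le2V(c-t)$. Hence $E(\sigma)-1\le2V^2\ell^2\le2\ell^2E(\sigma)$, and
\[
\frac{E(\sigma)-1}{\ell}\le\frac{2\ell}{1-2\ell^2}<1.13 .
\]
On $[0,\sigma]$ write $r=\cos\varphi$. Since $\varphi'\ge1$ and $\Delta>\ell$, we have $r(t-\Delta)\ge\cos\bigl((\varphi(t)-\ell)_+\bigr)$. Therefore
\[
E(\sigma)-1\ge2\int_0^{\varphi(\sigma)}\bigl[\cos\bigl((\varphi-\ell)_+\bigr)-\cos\varphi\bigr]\sin\varphi\,d\varphi\ge G(\ell)-2\ell\,r(\sigma)\ge G(\ell)-\ell^3 .
\]
Here $G(\ell)=1-\cos\ell+(\pi/2-\ell)\sin\ell$ is the value of the middle expression when its upper limit is replaced by $\pi/2$. The function $G$ is concave on $[0,\pi/2]$ with $G(0)=0$, so $G(\ell)/\ell\ge G(0.39)/0.39>1.34$. Thus $(E(\sigma)-1)/\ell>1.18$, a contradiction.

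Now let $\Delta\ge2.8$. Then $c-\Delta\le\pi-2.8<0.35$ and $\ell\le\pi-1<2.15<\Delta$. Hence $h\ge1-(c-\Delta)^2/2>0.93$ and $\nu\le\sqrt{2(1-h)}<0.35$. It follows that $\Phi=h-\ell\nu>0$.
\end{proof}

\begin{lemma}\label{trans}
If $\Phi(\Delta)=0$, then $\Phi'(\Delta)$ exists and is positive.
\end{lemma}

\begin{proof}
Near such a $\Delta$ we have $\ell<\Delta$, and $(\sigma,c)$ solves
\begin{equation}\label{system}
U(c)+r(c-\Delta)=0,\qquad U(c)^2+U'(c)^2=1,
\end{equation}
with $U$ given by \eqref{Uexp}. By \eqref{series}, the left sides are $C^1$ in $(\sigma,c,\Delta)$. Their $c$-derivatives are $-(\nu+\omega)$ and $0$, and the $\sigma$-derivative of the second is $4\rho(h\ell+\nu)\ne0$. So $\sigma$ and $c$ are $C^1$ functions of $\Delta$. We denote their derivatives by dots.

Let $\eta=-\partial_\Delta r$. It vanishes on $(-\infty,\Delta]$, and
\[
\eta'(\Delta+t)=\sum_{j\ge1}(-1)^{j+1}\frac{j}{(2j)!}\bigl(t-(j-1)\Delta\bigr)_+^{2j}.
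\]
For $0\le t\le1.2$, this series and its derivative are alternating, with terms nonincreasing in absolute value. Put $\xi=c-\Delta>0$. We have $r(\xi)=h=\ell/\sqrt{1+\ell^2}$ and $\ell>0.39$, so $\xi\le\arccos h=\arctan(1/\ell)<1.2$. It follows that $\eta$ is convex and nonnegative on $[0,c]$. Furthermore, $d:=(\xi-\ell)_+\le0.675\,\xi\le0.81$ and $(\xi-\Delta)_+\le d$. Therefore
\begin{equation}\label{etaineq}
\eta'(c)-2\eta'(\sigma)\ge\frac{\xi^2}2-\frac{d^4}{12}-d^2>0 .
\end{equation}

By \eqref{Uexp}, the total derivative of $U(t)$ with respect to $\Delta$, at fixed $t$, is
\[
z(t)=\eta(t)-2\eta(\sigma)-2\bigl(\eta'(\sigma)+\rho\dot\sigma\bigr)(t-\sigma).
\]
Set $Z=-z(c)$. The second equation in \eqref{system} gives $hz(c)+\nu z'(c)=0$, that is, $z'(c)=\ell Z$. By convexity of $\eta$,
\[
(1+\ell^2)Z=\ell z'(c)-z(c)=\ell\eta'(c)-\eta(c)+2\eta(\sigma)\ge\eta(\sigma)\ge0 .
\]
By \eqref{etaineq},
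\[
2\rho\dot\sigma=\eta'(c)-2\eta'(\sigma)-\ell Z>-\ell Z .
\]
Since $r(t-\Delta)=-r''(t)$, the first equation in \eqref{system} gives
\[
(\nu+\omega)\dot c=z(c)+\eta''(c)\ge-Z .
\]
Differentiating $\Phi=-U(c)+(c-\sigma)U'(c)$ and using $\ell\nu=h\le\rho$, we obtain
\[
\Phi'=(1+\ell^2)Z+\nu\dot\sigma+\ell h\dot c>Z\Bigl(1+\ell^2-\frac{h}{2\rho}-\frac{\ell^2\nu}{\nu+\omega}\Bigr)\ge\frac Z2\ge0. \qedhere
\]
\end{proof}

\begin{theorem}\label{crit}
There is a unique $\Delta_*>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\Delta\ge\Delta_*$, then $\Lambda=\Pi$. All $\Lambda$-oscillatory solutions of \eqref{eq}--\eqref{hyp} are bounded, and the threshold is attained by the periodic solution $x_{\sigma_1}$.
\item[(ii)] If $0<\Delta<\Delta_*$, then $\Lambda<\Pi$. Every bounded $\Lambda$-oscillatory solution tends to zero, while the exponentially growing solution $x_{\sigma_*}$ has all semicycles of length $\Lambda$.
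\end{enumerate}
The number $\Delta_*$ is the only zero of $\Phi$ in $(0,2\sqrt2)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{small} and \ref{trans}, $\Phi$ has exactly one zero $\Delta_*$, and it is negative before $\Delta_*$ and positive after. By Lemma \ref{unimodal}, the unique minimum point of $T$ is $\sigma_1$ if $\Delta_*\le\Delta<2\sqrt2$, and is larger than $\sigma_1$ if $\Delta<\Delta_*$. For $\Delta\ge2\sqrt2$ we have $J=\{\sigma_1\}$. Now apply parts (iii) and (ii) of Theorem \ref{main}, together with \eqref{ext}.
\end{proof}

\begin{corollary}
If $0<\Delta<2\sqrt2$, then $\Lambda(\Delta)>\Psi(1,\Delta)+\vartheta_\Delta$.
\end{corollary}

\begin{proof}
Theorem 11 of \cite{BDS} contains the following statement. If a solution ascends from a zero to an extremum, and its absolute value there is not exceeded earlier, then the ascent takes time at least $\Psi(1,\Delta)$. Applied to $x_{\sigma_*}$, this gives $A(\sigma_*)\ge\Psi(1,\Delta)$. Since $\sigma_*<\vartheta$, Lemma \ref{mono} gives $D(\sigma_*)>\vartheta$.
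\end{proof}

\section{Oscillatory solutions for a coefficient of one sign}

For $p\le0$ and $\Delta<2\sqrt2$, no restriction on the semicycles is needed. As in the first-order $3/2$ estimates (see \cite{SB}), we bound the history before a zero both by a constant and by a linear function. The quantity that decreases is the product of the two bounds.

\begin{theorem}\label{neg}
Assume \eqref{hyp} and $p\le0$. If $\Delta\le2\sqrt2$, then every oscillatory solution of \eqref{eq} is bounded. If $\Delta<2\sqrt2$, then every oscillatory solution tends to zero.
\end{theorem}

\begin{proof}
Enlarging $\Delta$ if necessary, assume that $\theta:=\Delta^2/8\in[1/2,1]$. For zeros $a\ge s+\Delta$ put
\[
M(a)=\|x_a\|,\qquad K(a)=\sup_{0<\xi\le\Delta}\frac{|x(a-\xi)|}{\xi},\qquad Q(a)=M(a)K(a).
\]
Since $x\in C^1$, these functions are continuous on the set of zeros. We claim that for any two such zeros $a<b$,
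\begin{equation}\label{Q}
Q(b)\le\theta^{\min\{1,(b-a)/\Delta\}}Q(a).
\end{equation}
Write $M,K,Q$ for the values at $a$, and let
\[
l=b-a,\qquad m=\max_{[a,b]}|x|,\qquad k=\sup_{a\le t<b}\frac{|x(t)|}{b-t}.
\]
If $l\ge\Delta$, then $Q(b)\le mk$. If $l<\Delta$, then $Q(b)\le\max\{m,\tilde m\}\max\{k,\tilde k\}$, where
\[
\tilde m=\min\{M,K(\Delta-l)\},\qquad\tilde k=K(1-l/\Delta)
\]
bound the contributions of $[b-\Delta,a]$.

First let $(a,b)$ be a semicycle, say positive, with $m=x(a+\alpha)$. Because $p\le0$,
\[
x''(t)\ge-\min\{M,\,K(a+\Delta-t)_+\},\qquad a<t<b .
\]
Integrating from the maximum in each direction gives $m\le M\alpha^2/2$ and $k\le K(\Delta-\alpha)_+^2/2$. Hence $\alpha<\Delta$ and
\[
mk\le Q\Delta^4/64\le\theta Q .
\]
We also have $x(t)\le M(t-a)(b-t)/2$, so $m\le Ml^2/8$ and $k\le Ml/2$. For $l<\Delta$ this yields
\[
\tilde mk\le\frac{l(\Delta-l)}2Q\le\theta Q,\qquad m\tilde k\le\frac{l^2}8Q\le\theta Q,\qquad\tilde m\tilde k\le\Bigl(1-\frac l\Delta\Bigr)Q\le\theta^{l/\Delta}Q .
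\]
This proves \eqref{Q} for semicycles.

Next let $a$ be a limit of zeros from the right, so that $x'(a)=0$. If $M=0$, then $x$ vanishes after $a$. If $M>0$, then $m\le\tilde m$ and $k\le\tilde k$ for all zeros $b$ close enough to $a$. In either case \eqref{Q} holds for such $b$.

For general $a<b$, let $b'$ be the largest zero in $[a,b]$ for which \eqref{Q} holds with $b'$ in place of $b$. It exists by continuity. Suppose that $b'<b$. One of the two preceding cases applies at $b'$. Since $t\mapsto\min\{1,t\}$ is subadditive, we obtain a larger zero in $[a,b]$ with the same property, a contradiction. This proves \eqref{Q}.

Thus $Q$ is bounded, and it tends to zero if $\theta<1$. To conclude, note that $M(a)^2\le\Delta Q(a)$, and that a semicycle beginning at $a$ has amplitude at most $M(a)\Delta^2/2$.
\end{proof}

For completeness we record the case $p\ge0$. It rests on Myshkis' observation \cite{M} that long semicycles persist; see also \cite{E}.

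\begin{corollary}\label{pos}
For $0\le p\le1$ and $0<\Delta<2\sqrt2$, the exact threshold is $\pi/2+\vartheta$. That is, $L$-oscillatory solutions tend to zero if $L<\pi/2+\vartheta$, and may be unbounded if $L=\pi/2+\vartheta$.
\end{corollary}

\begin{proof}
If $x$ is $\Delta$-oscillatory, Theorem \ref{main} applies, since $\Delta<\Lambda$. Otherwise there are arbitrarily late semicycles longer than $\Delta$. Take one, say negative, ending at $a$. Then $x$ is convex just before $a$, so $x'(a)>0$ and a positive semicycle $(a,b)$ follows. On it, $x''(t)\ge-\max_{[t-\Delta,t]}x_+$. Up to the first critical point this gives $x''\ge-x$, so the ascent takes time at least $\pi/2$. The proof of Lemma \ref{descent} for $\sigma=\vartheta$, applied only to $f=kr-x$, shows that the descent from the maximum takes time at least $\vartheta$. Hence $b-a\ge\pi/2+\vartheta$.

For sharpness, follow $r$ on $[0,\vartheta]$ by $r'(\vartheta)\sin(t-\vartheta)$ on $[\vartheta,\vartheta+\pi/2]$, and continue as in \eqref{ext}. This gives a solution with $p\equiv1$. It is unbounded because $|r'(\vartheta)|\ge\lambda(\vartheta)>1$.
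\end{proof}

\section{Discussion and open problems}

Only \eqref{adm} was used in the upper estimates of Theorems \ref{main} and \ref{crit}. These theorems therefore hold, with the same sharp constants, for all equations $x''(t)=f(t,x_t)$ with $|f(t,x_t)|\le\|x_t\|$. This includes several, distributed and state-dependent delays.

The threshold can be computed from two piecewise polynomial equations.

\begin{example}
Let $0<\Delta<2\sqrt2$. At $\sigma_*$ we have $F\ge0$, so \eqref{Uexp} applies. Thus $\Lambda=c+\arctan(\nu/h)$, where
\[
h=r(c-\Delta)=r(c)-2r(\sigma)-2r'(\sigma)(c-\sigma),\qquad\nu=r'(c)-2r'(\sigma).
\]
The remaining equation for $(\sigma,c)$ is $h=(c-\sigma)\nu$ if $\Delta\le\Delta_*$, and $h^2+\nu^2=1$ if $\Delta\ge\Delta_*$. At $\Delta_*$ both hold, and solving numerically gives
\[
\Delta_*\approx0.949,\qquad\sigma\approx1.322,\qquad c\approx1.930,\qquad\Lambda(\Delta_*)\approx2.955 .
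\]
The bound \eqref{old} is approximately $2.947$ at this delay, so it was numerically close to the truth. These approximations are not used in any proof.
\end{example}

Let $\varkappa$ be the supremum of the $\Delta$ for which \eqref{hyp} and $p\le0$ force all oscillatory solutions to tend to zero. Problem 26 of \cite{BDS} asks for its value. The bounds obtained there are $\gamma\le\varkappa\le\pi$, with a constant $\gamma\in[\sqrt2,\pi/2]$. The recent sharp results of \cite{S} for $p\le0$ concern a different question, the existence of positive decreasing solutions. Theorem \ref{neg} gives $\varkappa\ge2\sqrt2$, and the next example shows that $\varkappa<\pi$.

\begin{example}
Let $\sinh\beta=\sqrt2-1$ and $\Delta_0=\pi/2+\beta+\cosh\beta=3.056\ldots$ Define
\[
x(t)=\begin{cases}
\cos t,&0\le t\le\pi/2,\\
-\sinh(t-\pi/2),&\pi/2\le t\le\pi/2+\beta,\\
-1+(\Delta_0-t)^2/2,&\pi/2+\beta\le t\le\Delta_0,
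\end{cases}
\]
and extend by $x(t+\Delta_0)=-x(t)$. Since $\cosh^2\beta=2-2\sinh\beta$, this function is $C^1$. It solves $x''(t)=x(t-\tau(t))$, where $\tau$ is $\Delta_0$-periodic and equals $\Delta_0$, $0$ and $t$ on the three intervals respectively. Hence
\[
2.828<2\sqrt2\le\varkappa\le\Delta_0<3.057 .
\]
\end{example}

For $\Delta<2\sqrt2$ the threshold is now known in all three classes of coefficients. It is $\Lambda(\Delta)$ with no sign condition, $\pi/2+\vartheta_\Delta$ for $p\ge0$, and infinite for $p\le0$. For larger delays the two classes of fixed sign are not settled here.

\begin{problem}
Find the exact value of $\varkappa$. More generally, determine the semicycle thresholds for $0\le p\le1$ and for $-1\le p\le0$ when $\Delta\ge2\sqrt2$.
\end{problem}

\begin{thebibliography}{9}

\bibitem{BDS} E. Braverman, A. Domoshnitsky, J.\,I. Stavroulakis, Semicycles and correlated asymptotics of oscillatory solutions to second-order delay differential equations, arXiv:2306.13228 (2023). Statement numbers refer to the arXiv version.

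\bibitem{DK} M.-S. Du, M.\,K. Kwong, Sturm comparison theorems for second-order delay equations, J. Math. Anal. Appl. 152 (1990), 305--323.

\bibitem{E} S.\,B. Eliason, Distance between zeros of certain differential equations having delayed arguments, Ann. Mat. Pura Appl. 106 (1975), 273--291.

\bibitem{L} J.\,C. Lillo, Oscillatory solutions of the equation $y'(x)=m(x)y(x-n(x))$, J. Differential Equations 6 (1969), 1--35.

\bibitem{M} A.\,D. Myshkis, On solutions of linear homogeneous differential equations of the second order of periodic type with a retarded argument (in Russian), Mat. Sbornik 28(70) (1951), 15--54.

\bibitem{S} J.\,I. Stavroulakis, Oscillation of second-order delay equations with positive feedback, arXiv:2609.31732 (2026).

\bibitem{SB} J.\,I. Stavroulakis, E. Braverman, Stability and oscillation of linear delay differential equations, J. Differential Equations 293 (2021), 282--312.

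\end{thebibliography}

\end{document}
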